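\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\lit}{\mathrm{lit}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\ran}{\mathrm{ran}\,}
\newcommand{\Lab}{\mathrm{Lab}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Completeness results for mu-calculi:\\ an interpolation criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when an axiomatic extension of Kozen's calculus for the modal mu-calculus is complete for its Kripke frames, with fixed points given their standard meaning. Let $\Lambda$ be any such extension, and let $\Lambda^+$ be obtained by adding one modality about which nothing is assumed. We prove that $\Lambda^+$ is Kripke complete if and only if $\Lambda$ is Kripke complete and has the Lyndon interpolation property. The axioms of $\Lambda$ are arbitrary and may contain fixed points. In particular, in the usual language with infinitely many actions, every finitely axiomatized Kripke complete extension has Lyndon interpolation. For necessity we turn any failure of interpolation into a mu-algebra of eventually periodic sequences. For sufficiency we use ordinary interpolants in place of disjunctive normal forms; Walukiewicz's completeness theorem is the special case where $\Lambda$ is propositional logic. It follows that Sahlqvist's completeness theorem fails for the mu-calculus even over decidable classes of frames. For instance, Kozen's calculus with the density axiom $\Diamond p\to\Diamond\Diamond p$ is incomplete.
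\end{abstract}

\section{Introduction}\label{sec:intro}

Kozen~\cite{Koz} introduced the modal mu-calculus together with a simple calculus for it. This consists of normal modal logic, an axiom saying that $\mu X.\phi$ is a pre-fixed point, and Park's induction rule saying that it is the least one. Walukiewicz~\cite{Wal} proved the calculus complete for the class of all Kripke frames. One often wants to restrict the frames and to add axioms expressing the restriction. Without fixed points this is the subject of Sahlqvist theory~\cite{Sahl}: axioms of a certain shape have first-order correspondents and are canonical, and canonicity yields completeness.

The correspondence half of the theory has been carried over to the mu-calculus~\cite{vBBH,CFPS}. The completeness half has not. Bezhanishvili and Hodkinson~\cite{BH} obtain completeness for descriptive frames, in which fixed points are computed among the admissible sets only. Conradie and Craig~\cite{CC} prove canonicity both for such modified fixed points and for the standard ones. They point out that in the second case completeness does not follow, since a refutation may be lost in the canonical extension.

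For the standard semantics, completeness is known for particular families. Baltag, Bezhanishvili and Fern\'andez-Duque~\cite{BBF} treat the canonical cofinal subframe logics above $\mathsf{wK4}$. Enqvist, Seifan and Venema~\cite{ESV19} treat coalgebraic logics with a disjunctive basis, and Tamura~\cite{TamH} treats the hybrid mu-calculus. Canonical logics admitting filtration stay complete when one adds transitive closure (Kikot, Shapirovsky and Zolin~\cite{KSZ}) or continuous fixed points (Rooduijn and Venema~\cite{RV}). In the other direction, some Sahlqvist axioms must give incomplete logics because they describe grids, over which validity is not recursively enumerable~\cite{Harel}. That argument says nothing about decidable classes of frames.

In this paper we show that completeness is governed by interpolation. Let $\Lambda$ be an arbitrary axiomatic extension of Kozen's calculus, and let $\Lambda^+$ be its expansion by one unconstrained modality. Our main theorem is that
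\begin{quote}
$\Lambda^+$ is Kripke complete if and only if $\Lambda$ is Kripke complete and has the Lyndon interpolation property.
\end{quote}
No assumption is made on the shape of the axioms, on decidability, or on the finite model property. Interpolation is a rare property among modal logics~\cite{GM}, so the theorem severely limits any Sahlqvist completeness theorem for Kozen's calculus. We use it to determine exactly which axioms $\Diamond^mp\to\Diamond^np$ with $m,n\ge1$ give a complete logic in the presence of a second action. For $m<n$, which includes density, we prove incompleteness with no second action at all.

Several ideas in the proofs have precedents. Our countermodel is in the spirit of the Henkin model by which Berardi and Tatsuta~\cite{BT} separate cyclic proofs from explicit induction, and of Santocanale's mu-algebras without completions~\cite{San}. Our completeness proof follows the overall plan of~\cite{Wal}, and Lemma~\ref{lem:threads} is an algebraic form of the thin refutations used there. We record traces by binary relations as in~\cite{ESV18,ESV19}, and we resolve overlaps in favour of the oldest thread as in~\cite{ESV18,TamR}. What is new is the link with interpolation. Earlier proofs rest on a disjunctive normal form, which an arbitrary $\Lambda$ does not supply. We replace it by finitely many ordinary interpolants.

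Section~\ref{sec:language} fixes the language and its algebraic interpretation. Section~\ref{sec:results} states the results and outlines the method. Section~\ref{sec:ladder} builds the countermodel, and Section~\ref{sec:necessity} uses it to derive interpolation from completeness. Sections~\ref{sec:threads} and~\ref{sec:onestep} prepare the converse, which is proved in Section~\ref{sec:sufficiency}. Section~\ref{sec:examples} gives applications to Sahlqvist axioms. A lemma on powers of mu-algebras is proved in the appendix.

\section{Language and interpretation}\label{sec:language}

We work with classical mu-calculi. These are the Boolean case of the bi-intuitionistic setting of~\cite{CC}.

\paragraph{Formulas and logics.} Formulas over a set of actions are built from variables by the Boolean connectives, the modalities $\Diamond_a$ and $\Box_a$, and the binders $\mu X.\phi$ and $\nu X.\phi$, where $\phi$ is positive in $X$. The operators $\Box_a$ and $\nu$ are the duals of $\Diamond_a$ and $\mu$. A \emph{mu-logic} is a set of formulas which contains the axioms of multimodal $\mathsf K$ and all formulas $\phi(\mu X.\phi)\to\mu X.\phi$, and is closed under modus ponens, necessitation, substitution and Park's rule
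\[
\frac{\phi(\psi)\to\psi}{\mu X.\phi(X)\to\psi}.
\]
For a modal logic $L$ we write $\mu L$ for the least mu-logic containing $L$.

On Kripke frames, fixed points are always computed in the full powerset. A \emph{$\Lambda$-frame} is a frame validating the mu-logic $\Lambda$. The $\Lambda$-frames are closed under generated subframes and disjoint unions. The logic $\Lambda$ is \emph{Kripke complete} if it contains every formula valid on all $\Lambda$-frames.

Let $\lit(\phi)$ be the set of literals $p$, $\neg p$, with $p$ free, that occur in the negation normal form of $\phi$. We say that $\Lambda$ has the \emph{Lyndon interpolation property} (LIP) if, whenever $\phi\to\psi\in\Lambda$, there is a $\gamma$ with $\phi\to\gamma\in\Lambda$, $\gamma\to\psi\in\Lambda$ and $\lit(\gamma)\subseteq\lit(\phi)\cap\lit(\psi)$.

\paragraph{Mu-algebras.} A \emph{mu-algebra} is a Boolean algebra with normal additive operators $\Diamond_a$ in which every formula has a value under every assignment, $\mu X.\phi$ being the least pre-fixed point of $\phi$. These are the modal mu-algebras of~\cite{AKM}, and the Boolean mu-algebras of the first kind of~\cite{CC}. The formulas valid in a mu-algebra form a mu-logic. The Lindenbaum algebra of $\Lambda$ is a mu-algebra validating exactly $\Lambda$. Every complete modal algebra is a mu-algebra.

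A map $A^k\to A^l$ is \emph{definable} if its coordinates are given by formulas, with parameters from $A$, that are positive in the arguments. By Beki\'c's law, a definable map $A^k\to A^k$ has a least pre-fixed point and a greatest post-fixed point. These are fixed points, and they are given by formulas in the parameters.

\paragraph{Free actions.} From now on $\Lambda$ is a mu-logic over a finite set $\Act$ of actions. Formulas over $\Act$ are called \emph{old}. Put $\Box^*\phi=\nu X.(\phi\wedge\bigwedge_{a\in\Act}\Box_aX)$, and let $\Diamond^*$ be its dual.

For $1\le k\le\omega$, let $\Lambda^{+k}$ be the least mu-logic containing $\Lambda$ in the language with $k$ new actions, and put $\Lambda^+=\Lambda^{+1}$. Its frames are the $\Lambda$-frames equipped with $k$ arbitrary further relations. Any mu-algebra can be expanded by diamonds that are constantly $0$. Hence $\Lambda^{+k}$ is conservative over $\Lambda$ and over $\Lambda^{+l}$ for $l\le k$, and its Kripke completeness implies theirs.

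\paragraph{Parity systems.} A \emph{parity system} over a mu-algebra $\A$ consists of a finite set $Q$ of states, priorities $\Omega:Q\to\omega$, and a definable map $f:A^Q\to A^Q$. We think of it as the equations $X_q=f_q(X)$.

Put $Q_j=\{q\mid\Omega(q)\le j\}$. For $V\in A^Q$ we define $\sol_j(V)\in A^Q$, starting with $\sol_{-1}(V)=V$. For $j\ge0$, let $P=Q_j\setminus Q_{j-1}$, and let $V[W]$ be $V$ with its $P$-coordinates replaced by $W\in A^P$. Then $\sol_j(V)=\sol_{j-1}(V[W])$, where $W$ is the least (for odd $j$) or greatest (for even $j$) fixed point of the map
\begin{equation}\label{eq:block}
W\mapsto\big(f_q(\sol_{j-1}(V[W]))\big)_{q\in P}.
\end{equation}
The tuple $\sol_j(V)$ is monotone in $V$, agrees with $V$ outside $Q_j$, and satisfies the equations of the states in $Q_j$. For large $j$ it is independent of $V$, and we call it the \emph{solution} $Y$. We have $f(Y)=Y$ and $\sol_j(Y)=Y$ for all $j$. The \emph{dual} system has the map $X\mapsto\neg f(\neg X)$ and the priorities $\Omega+1$. Its solution is $\neg Y$.

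An infinite sequence of states is \emph{odd} if the largest priority occurring infinitely often in it is odd. We use the following standard facts~\cite{AN,GTW}.
\begin{description}
\item[(F1)] Every formula $\phi$ has an \emph{elementary} system. Each $f_q$ in it is a constant, a literal, or one of $X_r\wedge X_{r'}$, $X_r\vee X_{r'}$, $\Diamond_aX_r$, $\Box_aX_r$. In every mu-algebra, its solution at a designated state is the value of $\phi$. (Take one state for each subformula, with priorities increasing towards the root.)
\item[(F2)] In a Kripke model, a point $w$ lies in the solution at $q$ iff $\exists$ wins the following game from $(w,q)$. She picks a tuple $U$ of sets with $w\in f_q(U)$, and $\forall$ picks the next position $(v,r)$ with $v\in U_r$. A player who cannot move loses, and $\forall$ wins the odd plays.
\item[(F3)] Parity games are positionally determined, and every $\omega$-regular language is accepted by a deterministic parity automaton.
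\end{description}

\section{Completeness results}\label{sec:results}

We now state our results and describe the method in outline.

\begin{theorem}\label{thm:main}
For a mu-logic $\Lambda$ over a finite set of actions, the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is Kripke complete and has LIP;
\item $\Lambda^+$ is Kripke complete;
\item $\Lambda^{+\omega}$ is Kripke complete.
\end{enumerate}
When they hold, every $\Lambda^{+k}$ has LIP as well.
\end{theorem}

This follows from the next two theorems, which are proved in Sections~\ref{sec:necessity} and~\ref{sec:sufficiency}.

\begin{theorem}\label{thm:nec}
If $\Lambda$ lacks LIP, then some formula outside $\Lambda^+$ is valid in every complete modal algebra validating $\Lambda^+$, and so on every $\Lambda^+$-frame.
\end{theorem}

\begin{theorem}\label{thm:suf}
If $\Lambda$ is Kripke complete and has LIP, then $\Lambda^{+k}$ is Kripke complete for every finite $k$.
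\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A formula mentions finitely many actions, so Theorem~\ref{thm:suf} gives (1)$\Rightarrow$(3). Conservativity gives (3)$\Rightarrow$(2), and together with Theorem~\ref{thm:nec} it gives (2)$\Rightarrow$(1). For the last claim and finite $k$, apply Theorem~\ref{thm:nec} to $\Lambda^{+k}$, noting that $(\Lambda^{+k})^+=\Lambda^{+(k+1)}$. The case $k=\omega$ follows.
\end{proof}

\begin{cor}
Over a countably infinite set of actions, every finitely axiomatized Kripke complete mu-logic has LIP.
\end{cor}
\begin{proof}
Such a logic is $\Lambda^{+\omega}$, where $\Lambda$ is given by the same axioms over the actions they mention.
\end{proof}

Our proofs use neither Walukiewicz's theorem nor interpolation for the mu-calculus~\cite{DH,AL}. Both come out as the simplest instance.

\begin{cor}\label{cor:wal}
The least mu-logic is Kripke complete and has LIP.
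\end{cor}
\begin{proof}
Let $\Lambda$ be the least mu-logic with $\Act=\varnothing$. There $\mu X.\phi(X)$ is equivalent to $\phi(\bot)$, so $\Lambda$ is classical propositional logic and satisfies (1).
\end{proof}

Theorem~\ref{thm:nec} rests on one instance of Scott's induction principle. If a monotone map on pairs sends disjoint pairs to disjoint pairs, then the two components of its least fixed point are disjoint. In a complete algebra this is seen by iterating the map. Park's rule offers no access to the stages of the iteration. From an implication without an interpolant we build such a map, and a mu-algebra in which the two components overlap.

For Theorem~\ref{thm:suf} we use the fact that Park's rule does handle finitely many \emph{independent} inductions running side by side. The difficulty is that the inductions inside a formula split and merge. Interpolation provides, for each set of pending obligations, a single operator that represents it, and these operators behave well under disjoint unions. This lets us reduce to independent inductions, one priority at a time.

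\section{The ladder algebra}\label{sec:ladder}

Throughout this section and the next we assume that $\Lambda$ lacks LIP. Fix old formulas $\alpha,\beta$ in negation normal form such that $\alpha\to\neg\beta$ lies in $\Lambda$ and has no Lyndon interpolant. Let $p_1,\dots,p_m$ be their free variables, and put $P^+=\lit(\alpha)$ and $P^-=\lit(\beta)$. The letter $\ep$ ranges over the signs $+$ and $-$. A literal $\ell$ is \emph{$\ep$-shared} if $\ell\in P^\ep$ and its complement $\bar\ell$ is in $P^{-\ep}$.

Let $\B$ be the Lindenbaum algebra of $\Lambda$, and let $\B_0$ be the subalgebra given by the formulas without free variables.

\begin{lemma}\label{lem:ultra}
There are ultrafilters $u^+\ni\alpha$ and $u^-\ni\beta$ of $\B$ such that every formula in $u^\ep$ whose literals are all $\ep$-shared lies in $u^{-\ep}$. In particular, $u^+$ and $u^-$ agree on $\B_0$.
\end{lemma}
\begin{proof}
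Let $I$ be the sublattice of formulas whose literals are $+$-shared. Since there is no interpolant, $\beta$ and $\{\gamma\in I\mid\alpha\le\gamma\}$ generate a proper filter. Extend it to an ultrafilter $u^-$. The set $I\setminus u^-$ is closed under finite joins and contains nothing above $\alpha$. So some ultrafilter $u^+\ni\alpha$ avoids it. This proves the case $\ep=+$, and the other case follows by taking negations.
\end{proof}

\begin{definition}
The \emph{ladder algebra} $\A$ consists of the families $x=(x^\ep_n)_{n\in\omega,\,\ep\in\{+,-\}}$ in $\B$ for which there is a periodic sequence $(x^\infty_n)_{n\in\mathbb Z}$ in $\B_0$ with $x^+_n=x^-_n=x^\infty_n$ for all large $n$. The Boolean operations and the old diamonds act coordinatewise.

The \emph{$u^\ep$-bit} of an element of $\B$ is $1$ if the element lies in $u^\ep$, and $0$ otherwise. Let $|x|^\ep_n$ be the $u^\ep$-bit of $x^\ep_n$, and let $|x|^\infty_n$ be the bit of $x^\infty_n$ for either ultrafilter. For $k^+,k^-,\tau\in\{0,1\}$ and $1\le i\le m$, put
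\[
e^\ep_i(k^+,k^-,\tau)=(p_i\wedge v(p_i))\vee(\neg p_i\wedge v(\neg p_i))\in B,
\]
where $v(p_i)=k^+$ if $p_i\in P^\ep$, where $v(\neg p_i)=k^-$ if $\neg p_i\in P^\ep$, and where $v(\ell)=\tau$ if $\ell\notin P^\ep$. The new diamonds $\Diamond_1,\dots,\Diamond_m$ are defined by
\[
(\Diamond_ix)^\ep_0=|x|^\infty_{-1},\qquad
(\Diamond_ix)^\ep_{n+1}=e^\ep_i\big(|x|^+_n,\,|x|^-_n,\,|x|^\infty_n\big).
\]
\end{definition}

Since $e^\ep_i(\tau,\tau,\tau)=\tau$, we have $\Diamond_ix\in A$, with $(\Diamond_ix)^\infty_{n+1}=|x|^\infty_n$. Each $\Diamond_i$ is a Boolean endomorphism, so $\Box_i=\Diamond_i$. The set $A$ is closed under evaluating old formulas coordinatewise. Hence every old formula, including one with binders, has a value in $\A$ and is computed coordinatewise. In particular, $\A$ validates $\Lambda$.

It remains to find the fixed points that involve the new diamonds. For $y\in A^r$ write $\Diamond y$ for the tuple of all $\Diamond_iy_s$. We apply bits and the maps $e^\ep_i$ to tuples coordinatewise. A map $\rho:A^r\to A^r$ is \emph{guarded} if $\rho(y)=t(c,\Diamond y)$, where $c$ is a tuple of parameters and $t$ is a tuple of old formulas positive in the arguments $\Diamond y$.

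\begin{lemma}\label{lem:guarded}
A guarded map has only finitely many fixed points, and it has a least pre-fixed point.
\end{lemma}
\begin{proof}
Let $\rho(y)=t(c,\Diamond y)$, and let $\Per$ be the lattice of periodic sequences $\mathbb Z\to\{0,1\}^r$. For $k^+,k^-,\tau\in\Per$, define $G^\ep(k^+,k^-,\tau)\in\Per$ by taking as its entry at $n+1$ the $u^\ep$-bits of
\[
t\big(c^\infty_{n+1},\,e^\ep(k^+_n,k^-_n,\tau_n)\big).
\]
The maps $G^\ep$ are monotone, and $R\tau:=G^\ep(\tau,\tau,\tau)$ does not depend on $\ep$. We have $|\rho(y)|^\infty=R|y|^\infty$.

\emph{Step 1: comparing the two signs.} We show that
\begin{equation}\label{eq:transfer}
\tau\le k^+,k^-\le\tau'\quad\Longrightarrow\quad G^\ep(k^+,k^-,\tau)\le G^{-\ep}(k^+,k^-,\tau').
\end{equation}
Fix $n$, $i$ and one of the $r$ coordinates, so that $k^\pm,\tau,\tau'$ become bits. Let $v$ and $v'$ be the functions defining $e=e^\ep_i(k^+,k^-,\tau)$ and $e'=e^{-\ep}_i(k^+,k^-,\tau')$. For $\ell\in\{p_i,\neg p_i\}$ we have $v(\ell)\le v'(\ell)$. If $\ell$ is not $\ep$-shared, then $v(\ell)=\tau$ or $v'(\bar\ell)=\tau'$, and so also $v(\ell)\le v'(\bar\ell)$.

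Let $d$ be the join, over the $\ell$ with $v(\ell)=1$, of $\ell$ if it is $\ep$-shared and of $\top$ otherwise. Then $e\le d\le e'$. Substituting these elements $d$ into $t(c^\infty_{n+1},\cdot)$ gives formulas with only $\ep$-shared literals. Now Lemma~\ref{lem:ultra} yields~\eqref{eq:transfer}.

\emph{Step 2: solving along the ladder.} For $\tau\in\Per$, define a family $H=H(\tau)$ in $\B^r$ by the recursion
\[
H^\ep_0=t(c^\ep_0,\tau_{-1}),\qquad
H^\ep_{n+1}=t\big(c^\ep_{n+1},\,e^\ep(|H|^+_n,|H|^-_n,\tau_n)\big).
\]
It need not lie in $A^r$. For large $n$ its bits obey a finite-state recursion with periodic coefficients. So the bits $|H|^\ep_n$ eventually agree with a sequence $h^\ep(\tau)\in\Per$. This is monotone in $\tau$, and
\[
h^\ep(\tau)=G^\ep(h^+(\tau),h^-(\tau),\tau).
\]
By induction on $n$, a fixed point $y$ of $\rho$ equals $H(|y|^\infty)$. In the same way, a pre-fixed point $y$ with $\tau\le|y|^\infty$ satisfies $H(\tau)\le y$.

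A periodic sequence $\tau$ with $R\tau=\tau$ is determined by $\tau_0$. So $R$ has only finitely many fixed points, and therefore so has $\rho$.

\emph{Step 3: closing under $R$.} Let $\sigma\le R\sigma$. The sequences $R^j\sigma$ increase and have a common period. So they reach a fixed point $\sigma^*$, which lies below every pre-fixed point of $R$ above $\sigma$. Moreover,
\begin{equation}\label{eq:star}
\sigma\le h^+(\sigma^*)\wedge h^-(\sigma^*)\quad\Longrightarrow\quad\sigma^*\le h^+(\sigma^*)\wedge h^-(\sigma^*).
\end{equation}
Indeed, if $R^j\sigma\le h^\pm(\sigma^*)$, then $h^\ep(\sigma^*)\ge G^\ep(R^j\sigma,R^j\sigma,R^j\sigma)=R^{j+1}\sigma$.

\emph{Step 4: the least pre-fixed point.} Call a fixed point $\tau$ of $R$ \emph{good} if $\tau\le h^\pm(\tau)$, and $\tau\le|y|^\infty$ for every pre-fixed point $y$ of $\rho$. By Step~3, $0^*$ is good. Let $\tau$ be a maximal good sequence, and put $\sigma=h^+(\tau)\vee h^-(\tau)\ge\tau$. Then $h^\ep(\tau)\le G^\ep(\sigma,\sigma,\sigma)$, so $\sigma\le R\sigma$. We show that $\sigma^*$ is good.

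If $y$ is pre-fixed, then $H(\tau)\le y$. So $\sigma\le|y|^\infty$, and hence $\sigma^*\le|y|^\infty$. Next, by~\eqref{eq:transfer} and monotonicity,
\[
h^\ep(\tau)=G^\ep(h^+(\tau),h^-(\tau),\tau)\le G^{-\ep}(h^+(\tau),h^-(\tau),\sigma^*)\le h^{-\ep}(\sigma^*).
\]
Also $h^\ep(\tau)\le h^\ep(\sigma^*)$. Hence $\sigma\le h^\pm(\sigma^*)$, and~\eqref{eq:star} applies.

By maximality $\sigma^*=\tau$, so $h^+(\tau)=h^-(\tau)=\tau$. Thus $H(\tau)^\ep_{n+1}=t(c^\infty_{n+1},\tau_n)$ for all large $n$. It follows that $H(\tau)\in A^r$ and $|H(\tau)|^\infty=\tau$. So $H(\tau)$ is a fixed point of $\rho$, and it lies below every pre-fixed point.
\end{proof}

The next proof uses the finiteness in Lemma~\ref{lem:guarded} to handle arbitrary nesting of binders.

\begin{prop}\label{prop:mualg}
The ladder algebra is a mu-algebra. Hence it validates $\Lambda^{+m}$.
\end{prop}
\begin{proof}
Call $f:A^k\to A$ \emph{presentable} if it is the first coordinate of a monotone map $F:A^k\to A^r$ satisfying $F(\bar x)=t(\bar x,\Diamond F(\bar x))$, where $t$ is a tuple of old formulas positive in all their variables. Projections, $0$ and $1$ are presentable. By concatenating tuples and adding one coordinate, we see that presentable maps are closed under $\wedge$, $\vee$ and all modalities. They are closed under duals because $\Box_i=\Diamond_i$.

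We show that if $f(x,\bar x)$ is presentable, then $\mu x.f(x,\bar x)$ exists and is presentable. The proposition then follows by induction on formulas in negation normal form, with negated free variables treated as extra arguments.

Let $F$ and $t$ present $f$. We fix $\bar x$ and omit it from the notation. Put
\[
s(y)=\mu X.t_1(X,\Diamond y),\qquad\rho(y)=t(s(y),\Diamond y).
\]
Here $s(y)$ is the value of an old formula at $\Diamond y$, so $\rho$ is guarded. If $f(x)\le x$, then $t_1(x,\Diamond F(x))\le x$. Therefore
\begin{equation}\label{eq:pre}
f(x)\le x\quad\Longrightarrow\quad s(F(x))\le x\ \text{ and }\ \rho(F(x))\le F(x).
\end{equation}

Call a fixed point $y$ of $\rho$ \emph{safe} if $y\le F(s(y))$, and $y\le F(x)$ whenever $f(x)\le x$. Let $z$ be either $0$ or $F(s(y_0))$ for a safe $y_0$. We claim that there is a safe $y\ge z$.

First, $z\le\rho(z)$. This is trivial for $z=0$. Otherwise $y_0\le z$, and so $z=t(s(y_0),\Diamond z)\le\rho(z)$. Let $y$ be the least pre-fixed point of the guarded map $w\mapsto z\vee\rho(w)$. Since $z\le\rho(z)\le\rho(y)$, it is a fixed point of $\rho$.

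Suppose $f(x)\le x$. Then $z\le F(x)$, because for $z=F(s(y_0))$ we have $s(y_0)\le s(F(x))\le x$. So $y\le F(x)$ by~\eqref{eq:pre}. Now let $w=y\wedge F(s(y))$. Then $z\le w$, because for $z=F(s(y_0))$ we have $y_0\le y$. Also $\rho(w)\le\rho(y)=y$, and
\[
\rho(w)\le t\big(s(y),\Diamond F(s(y))\big)=F(s(y)).
\]
So $\rho(w)\le w$, and hence $y\le w\le F(s(y))$. This proves the claim.

Safe fixed points thus exist, and by Lemma~\ref{lem:guarded} there is a maximal one, $y_0$. The claim gives a safe $y$ with $y_0\le F(s(y_0))\le y$. Hence $y_0=F(s(y_0))$. Put $x_0=s(y_0)$. Then $f(x_0)=t_1(x_0,\Diamond y_0)=x_0$. If $f(x)\le x$, then $x_0\le s(F(x))\le x$. So $x_0=\mu x.f$.

Finally, $y_0=F(\mu x.f,\bar x)$ is monotone in $\bar x$, has first coordinate $x_0$, and satisfies $y_0=\rho(y_0)$. So it presents $\mu x.f$.
\end{proof}

\section{Completeness implies interpolation}\label{sec:necessity}

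\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\alpha^\sharp$ and $\beta^\sharp$ be obtained from $\alpha$ and $\beta$ by replacing each literal $p_i$ with $\Diamond_iX$, and each literal $\neg p_i$ with $\Box_iY$. Let $g,g'$ be fresh variables. Let $\xi,\eta$ be formulas defining the least solution of
\begin{equation}\label{eq:system}
\begin{aligned}
X&=(g\wedge g')\vee(\neg g\wedge\alpha^\sharp(X,Y)),\\
Y&=(g\wedge\neg g')\vee(\neg g\wedge\beta^\sharp(X,Y)).
\end{aligned}
\end{equation}
Put $\delta=\neg(\xi\wedge\eta)$.

We first show that $\delta$ holds in every complete modal algebra validating $\Lambda$. Suppose $X\wedge Y=0$. Then $\Box_iY\le\neg\Diamond_iX$, and so
\[
\alpha^\sharp\wedge\beta^\sharp\le(\alpha\wedge\beta)(\Diamond_1X,\dots,\Diamond_mX)=0.
\]
Thus the right-hand sides of~\eqref{eq:system} are disjoint whenever $X$ and $Y$ are. Disjointness also passes to joins of increasing chains of pairs. By transfinite iteration from $(0,0)$ we get $\xi\wedge\eta=0$.

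We next refute $\delta$ in the ladder algebra. Let $g$ be $1$ at the two coordinates with $n=0$, and $0$ elsewhere. Let $g'$ be $1$ at the coordinate $(0,+)$ only. We claim that $|\xi|^+_n=|\eta|^-_n=1$ for all $n$. This is clear for $n=0$. If it holds for $n$, then by the definition of $e^\ep_i$,
\[
(\Diamond_i\xi)^\ep_{n+1}\ge p_i\ \text{ if }p_i\in P^\ep,\qquad
(\Box_i\eta)^\ep_{n+1}\ge\neg p_i\ \text{ if }\neg p_i\in P^\ep.
\]
Hence $\xi^+_{n+1}\ge\alpha\in u^+$ and $\eta^-_{n+1}\ge\beta\in u^-$, which proves the claim. For large $n$, both $\xi^\infty_n$ and $\eta^\infty_n$ therefore lie in $u^+$. So $\xi\wedge\eta\ne0$.

It remains to reduce the $m$ new actions to one. Let $\delta'$ be $\delta$ with each $\Diamond_i\psi$ replaced by $\Diamond(d_i\wedge\psi)$, and dually for boxes, where the $d_i$ are fresh variables. Each $\Diamond(d_i\wedge\cdot)$ is a normal additive operator, so $\delta'$ holds in every complete modal algebra validating $\Lambda^+$.

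On $A^m$ let the old diamonds act coordinatewise, and let every coordinate of $\Diamond x$ be $\bigvee_i\Diamond_ix_i$. Interpret $d_i$ as the $i$-th unit vector. By Lemma~\ref{lem:power} this is a mu-algebra, and it validates $\Lambda^+$. By the same lemma, $\delta'$ is evaluated on constant tuples exactly as $\delta$ is in $\A$. So $\delta'\notin\Lambda^+$.
\end{proof}

\section{Induction along independent threads}\label{sec:threads}

We turn to Theorem~\ref{thm:suf}. The following lemma, which holds in any mu-algebra $\A$, is our main tool for applying Park's rule.

Let $I$ be a finite set of \emph{threads}. Each $i\in I$ runs a parity system $(Q^i,\Omega^i,f^i)$ with solution $Y^i$. Consider a finite directed multigraph in which each vertex $c$ carries states $c_i\in Q^i$, and each edge $e$ carries a set $K_e\subseteq I$ of \emph{kept} threads. For a family $v=(v^i)_{i\in I}$ with $v^i\in A^{Q^i}$, and an edge $e$ with target $d$, put
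\[
v[e]=\bigwedge_{i\in K_e}v^i(d_i)\ \wedge\bigwedge_{i\notin K_e}Y^i(d_i).
\]

\begin{lemma}\label{lem:threads}
Assume the following.
\begin{description}
\item[(T1)] For every vertex $c$ and every $v\le Y$: if $v[e]=0$ for all edges $e$ leaving $c$, then $\bigwedge_if^i_{c_i}(v^i)=0$.
\item[(T2)] On every infinite path, some thread is kept on all but finitely many steps and has an odd sequence of states.
\end{description}
Then $\bigwedge_iY^i(c_i)=0$ for every vertex $c$.
\end{lemma}
\begin{proof}
We argue by induction on the number of vertices, for all choices of the systems. Suppose some nonempty proper set $D$ of vertices has no edges leaving it. By induction the conclusion holds on $D$. Then $v[e]=0$ for all $v\le Y$ and all edges $e$ into $D$. So we may delete $D$ and use induction again. We may therefore assume that the graph is strongly connected. If it has no edges, apply (T1) with $v=Y$.

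Otherwise, apply (T2) to a path using every edge infinitely often. This gives a thread $i$ that is kept on all edges and for which $k=\max_c\Omega^i(c_i)$ is odd. Let $D$ be the set of vertices $c$ with $\Omega^i(c_i)=k$. For $q\in Q^i$ put
\[
U(q)=Y^i(q)\ \wedge\bigwedge_{c\in D,\ c_i=q}\neg\bigwedge_{j\ne i}Y^j(c_j).
\]
Modify the system of thread $i$ by replacing $f^i_q$ with the constant $U(q)$ whenever $\Omega^i(q)\ge k$. Its new solution is $Z^i=\sol_{k-1}(U)\le Y^i$. Put $Z^j=Y^j$ for $j\ne i$.

By the definition of $U$, we have $\bigwedge_jZ^j(c_j)=0$ for $c\in D$. As $i$ is always kept, $v[e]=0$ for all $v\le Z$ and all edges $e$ into $D$. So the graph with $D$ deleted satisfies (T1) and (T2) for the modified systems. By induction, $\bigwedge_jZ^j(c_j)=0$ for all vertices $c$.

Now apply the original (T1), with $v=Z$, to each $c\in D$. It gives $f^i_{c_i}(Z^i)\wedge\bigwedge_{j\ne i}Y^j(c_j)=0$. Since also $f^i(Z^i)\le Y^i$, we get $f^i_q(Z^i)\le U(q)$ for all $q$ of priority $k$. So $U$ is a pre-fixed point of the map~\eqref{eq:block} whose least fixed point is $Y^i$ at priority $k$. Hence $U=Y^i$ and $Z=Y$, which proves the lemma.
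\end{proof}

As a first application we separate the old actions from the new ones.

\begin{definition}
A parity system is \emph{layered} if its states are divided into two sorts, $Q^\Lambda$ and $Q^K$, as follows. For $q\in Q^\Lambda$, $f_q$ is an old formula in propositional variables $\bar p$ and the $X_r$ with $r\in Q^K$, positive in the latter. For $q\in Q^K$, $f_q$ is $\Diamond_bX_{q'}$ or $\Box_bX_{q'}$, where $b$ is a new action and $q'\in Q^\Lambda$.
\end{definition}

\begin{lemma}\label{lem:layered}
For each formula $\phi$ there are a layered system and a state $q_0\in Q^\Lambda$ such that, in every mu-algebra, $\phi$ is the value of the solution at $q_0$.
\end{lemma}
\begin{proof}
Take the elementary system of $\phi$, with right-hand sides $g_r$ and priorities $\Omega$. Call a state $r$ \emph{external} if $g_r$ is a new modality. By writing $\psi\wedge\psi$ for $\psi$ where needed, we may assume that neither the designated state nor the argument of an external state is external. Let $M$ be an even number above all priorities.

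We form a system with states $(r,n)$, where $n$ is a priority, and states $\hat r$, where $r$ is not external.
\begin{itemize}
\item If $r$ is not external, then $(r,n)$ has priority $\Omega(r)$. Its right-hand side is $g_r$ with each $X_{r'}$ replaced by $X_{(r',\max(n,\Omega(r')))}$.
\item The state $\hat r$ has priority $M$ and the same right-hand side as $(r,\Omega(r))$.
\item If $r$ is external, then $(r,n)$ has priority $M+n$. Its right-hand side is $g_r$ with $X_{r'}$ replaced by $X_{\hat r'}$.
\end{itemize}
Draw an edge from $s$ to $s'$ if $X_{s'}$ occurs in the right-hand side of $s$. The number $n$ records the largest priority since the last external state. Hence an infinite path is odd iff its projection $\pi$ to the elementary system is odd.

Apply Lemma~\ref{lem:threads} to this graph with two threads, both always kept. At the vertex $s$, the first runs the new system in state $s$, and the second runs the dual of the elementary system in state $\pi(s)$. Condition (T1) follows from the monotonicity of $g_{\pi(s)}$, and (T2) has just been checked. So the new solution at $s$ lies below the old one at $\pi(s)$. Dualizing both systems gives the reverse inequality.

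Finally, solve the equations of priority below $M$ and substitute the result into those of the states $\hat r$. What remains is a layered system, in which $Q^\Lambda$ consists of the $\hat r$.
\end{proof}

\section{One-step operators from interpolants}\label{sec:onestep}

In this section and the next, $\Lambda$ is Kripke complete and has LIP, $k$ is finite, and $\A$ is the Lindenbaum algebra of $\Lambda^{+k}$. Fix a layered system $(Q,\Omega,f)$.

A set of states is \emph{sorted} if it is contained in one sort. A \emph{label} for a sorted set $S$ is a relation $R$ from $S$ to the other sort, and $\Lab(S)$ is the set of these labels. The pair $(q,r)$ in a label is meant to say that $q$ requires $r$ to hold at the labelled point.

\begin{definition}
Let $\varnothing\ne S\subseteq Q^\Lambda$. A \emph{one-step model} of $S$ consists of a model on a $\Lambda$-frame, a point $w$, and a label $\lambda(v)\in\Lab(S)$ for each point $v$. We require that, for each $q\in S$, the formula $f_q$ is true at $w$ when each $X_r$ is read as $\{v\mid(q,r)\in\lambda(v)\}$. The labels of the one-step model are the values of $\lambda$.

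Let $\varnothing\ne S\subseteq Q^K$. For a new action $b$, let $N_b$ be the set of pairs $(q,q')$ with $q\in S$ and $f_q=\Box_bX_{q'}$. For $q\in S$ with $f_q=\Diamond_bX_{q'}$, let $N_q=N_b\cup\{(q,q')\}$. In this case $S$ has exactly one one-step model, whose labels are these $N_q$.

A set $\mathcal R\subseteq\Lab(S)$ \emph{blocks} $S$ if every one-step model of $S$ has a label in $\mathcal R$.
\end{definition}

\begin{prop}\label{prop:gamma}
There are definable maps $\gamma_S:A^{\Lab(S)}\to A$, for nonempty sorted $S$, with the following properties.
\begin{description}
\item[(O1)] If $\bigwedge_{r\in\ran R}X_r\le x_R$ for all $R\in\Lab(\{q\})$, then $f_q(X)\le\gamma_{\{q\}}(x)$.
\item[(O2)] Let $S$ be the disjoint union of nonempty sets $S_1,\dots,S_n$, with $n\ge1$. Suppose that for all $R_i\in\Lab(S_i)$ there are $R'_i\subseteq R_i$ with $\bigwedge_ix^i_{R'_i}\le z_{R_1\cup\dots\cup R_n}$. Then $\bigwedge_i\gamma_{S_i}(x^i)\le\gamma_S(z)$.
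\item[(O3)] If $\mathcal R$ blocks $S$ and $x_R=0$ for all $R\in\mathcal R$, then $\gamma_S(x)=0$.
\end{description}
\end{prop}
\begin{proof}
For disjoint $S,T$ of the same sort, every label for $S\cup T$ is uniquely $R\cup R'$ with $R\in\Lab(S)$ and $R'\in\Lab(T)$. Put $(x*y)_{R\cup R'}=x_R\wedge y_{R'}$. It suffices to find maps $\eta_S$ satisfying (O1), (O3) and
\begin{equation}\label{eq:union}
\eta_S(x)\wedge\eta_T(y)\le\eta_{S\cup T}(x*y).
\end{equation}
Indeed, put $x^\downarrow_R=\bigwedge_{R'\subseteq R}x_{R'}$ and $\gamma_S(x)=\eta_S(x^\downarrow)$. Then (O1) and (O3) are preserved. The hypothesis of (O2) gives $x^{1\downarrow}*\dots*x^{n\downarrow}\le z^\downarrow$, so (O2) follows from~\eqref{eq:union}.

For $S\subseteq Q^K$, let $\eta_S(x)$ be the meet of the $\Box_bx_{N_b}$, for all new $b$, and of the $\Diamond_bx_{N_q}$, for all $q\in S$ with $f_q=\Diamond_bX_{q'}$. The three properties follow from the laws of normal modal logic.

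Now let $S\subseteq Q^\Lambda$. Take distinct variables $X_{q,r}$ and $x_R$. Let $F_S$ be the conjunction, over $q\in S$, of $f_q$ with each $X_r$ renamed to $X_{q,r}$. Let $C^S$ be the tuple of formulas $C^S_R=\bigwedge_{(q,r)\in R}X_{q,r}$, for $R\in\Lab(S)$. An \emph{envelope} of $S$ is an old formula $\eta(x)$ in the variables $\bar p$ and $x$, positive in $x$, with $F_S\to\eta(C^S)\in\Lambda$. Envelopes are closed under finite conjunctions, and any envelope of $\{q\}$ satisfies (O1).

\smallskip
\noindent\emph{Claim.} Let $\theta(x)$ be an old formula that is positive in $x$ and contains no $X_{q,r}$ with $q\in S$. If $F_S\to\theta(C^S)\in\Lambda$, then $\eta(x)\to\theta(x)\in\Lambda$ for some envelope $\eta$ of $S$.

\smallskip
By monotonicity, the formula
\[
F_S\wedge\Box^*\bigwedge_R(C^S_R\to x_R)\ \to\ \theta(x)
\]
is valid on all $\Lambda$-frames, so it lies in $\Lambda$. Let $\eta$ be a Lyndon interpolant. Its variables are among $\bar p$ and $x$, and it is positive in $x$ because the antecedent is. Substituting $C^S$ for $x$ shows that $\eta$ is an envelope. This proves the claim.

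We define $\eta_S$ by downward induction on $|S|$, as the conjunction of finitely many envelopes of the following two kinds.

First, suppose $\mathcal R$ blocks $S$. Then $F_S\to\Diamond^*\bigvee_{R\in\mathcal R}C^S_R$ is valid on all $\Lambda$-frames. To see this, take a point satisfying $F_S$ and pass to the submodel it generates. Labelling each point $v$ by the pairs $(q,r)$ with $X_{q,r}$ true at $v$ gives a one-step model, so some point has a label in $\mathcal R$. The formula thus lies in $\Lambda$. The claim gives an envelope implying $\Diamond^*\bigvee_{R\in\mathcal R}x_R$, and we make it a conjunct of $\eta_S$. Since $\Diamond^*0=0$, this secures (O3).

Second, suppose $\eta_U$ has been defined, and $U$ is the disjoint union of nonempty sets $S$ and $T$. Then $F_S\wedge F_T\to\eta_U(C^S*C^T)\in\Lambda$. Apply the claim to $S$ and the formula $F_T\to\eta_U(x*C^T)$, obtaining an envelope $\eta'$ of $S$. Then apply it to $T$ and the formula $\eta'(x)\to\eta_U(x*y)$, which is positive in $y$. This gives an envelope $\eta''$ of $T$ with $\eta'(x)\wedge\eta''(y)\to\eta_U(x*y)\in\Lambda$. We make $\eta'$ a conjunct of $\eta_S$ and $\eta''$ a conjunct of $\eta_T$. This is legitimate because $S$ and $T$ are smaller than $U$, and it secures~\eqref{eq:union}.
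\end{proof}

We also put $\gamma_\varnothing=1$.

\section{Interpolation implies completeness}\label{sec:sufficiency}

A \emph{trace} through a sequence $R_0R_1\cdots$ of relations on $Q$ is an infinite sequence $q_nq_{n+1}\cdots$, starting at any index $n$, with $(q_l,q_{l+1})\in R_l$ for all $l\ge n$. The sequences with no odd trace form an $\omega$-regular language, and membership in it is unaffected by adding or removing a prefix. Fix a deterministic parity automaton for this language, with initial state $s_0$ and transitions $s\cdot R$, whose rejecting runs are the odd ones. We take all its states to be reachable, so that it accepts the same language from each of them.

For $j\ge-1$ and $V\in A^Q$ we define a parity system $D_{j,V}$. Its states are the pairs $(S,s)$, where $S$ is a sorted set and $s$ is a state of the automaton. The priority of $(S,s)$ is that of $s$, and its equation is
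\begin{equation}\label{eq:D}
X_{(S,s)}=\gamma_S(x),\quad\text{where }\ x_R=X_{(\ran R\,\cap\,Q_j,\ s\cdot R)}\ \wedge\bigwedge_{q\in\ran R\setminus Q_j}V(q).
\end{equation}
We write $D_{j,V}(S,s)$ for the solution at $(S,s)$.

\begin{prop}\label{prop:simulation}
For all $j$, $V$, $s$ and all sorted $S\subseteq Q_j$,
\[
\bigwedge_{q\in S}\sol_j(V)(q)\le D_{j,V}(S,s).
\]
\end{prop}
\begin{proof}
We use induction on $j$. For $j=-1$ the set $S$ is empty and there is nothing to prove. Let $j\ge0$, and put $P=Q_j\setminus Q_{j-1}$ and $Z=D_{j,V}$. Define $W\in A^P$ by
\[
W(q)=Z(\{q\},s_0)\ \text{ if $j$ is odd},\qquad W(q)=\sol_j(V)(q)\ \text{ if $j$ is even}.
\]
Put $U=\sol_{j-1}(V[W])$ and $E=D_{j-1,V[W]}$. The induction hypothesis and (O1) give
\begin{equation}\label{eq:IH}
f_q(U)\le E(\{q\},s_0)\qquad\text{for all }q\in Q.
\end{equation}
We have $U(q)=f_q(U)$ for $q\in Q_{j-1}$, and also for $q\in P$ if $j$ is even. Let $T=Z$ if $j$ is odd, and $T=E$ if $j$ is even. Then
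\begin{equation}\label{eq:spawn}
\begin{aligned}
U(q)&\le E(\{q\},s_0)&&\text{for }q\in Q_{j-1},\\
U(q)=W(q)&\le T(\{q\},s_0)&&\text{for }q\in P.
\end{aligned}
\end{equation}

\noindent\emph{Claim.} Let a sorted set $S\subseteq Q_j$ be the disjoint union of nonempty sets $S_1,\dots,S_n$, and let $T_i\in\{T,E\}$. Then $\bigwedge_iT_i(S_i,s_i)\le Z(S,s)$ for all states $s_i,s$ of the automaton.

\smallskip
The proposition follows from the claim. If $j$ is even, then $\sol_j(V)=U$. If $j$ is odd, then~\eqref{eq:IH} and the claim give $f_q(U)\le Z(\{q\},s_0)=W(q)$ for $q\in P$. So $W$ is a pre-fixed point of~\eqref{eq:block}, and $\sol_j(V)\le U$. In both cases we conclude by~\eqref{eq:spawn} and the claim, applied to the partition of $S$ into singletons.

We prove the claim by Lemma~\ref{lem:threads}.

\emph{The vertices.} One \emph{target} thread runs the dual of the system $Z$. There are $2|Q|$ further threads. Each runs the disjoint union of the systems $E$ and $Z$ and of an \emph{idle} state with right-hand side $1$. A vertex consists of a state $s$ of the automaton and an ordered list of active threads. These have types $T_i$ and states $(S_i,s_i)$ as in the claim, and those of type $Z$ come first. We say that thread $i$ \emph{owns} the members of $S_i$. The target is in state $(S,s)$, and all other threads are idle.

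\emph{The edges.} If the list is nonempty, each choice of labels $R_i\in\Lab(S_i)$ gives an edge. Put $R=\bigcup_iR_i$. The target moves to $(\ran R\cap Q_j,s\cdot R)$.

Say that thread $i$ \emph{can continue} at $q\in\ran R_i$ if it has type $Z$ and $q\in Q_j$, or it has type $E$ and $q\in Q_{j-1}$. Each $q\in\ran R\cap Q_j$ is given to the first thread in the list that can continue at $q$. If there is none, then $q\in P$, and $q\in\ran R_i$ for some thread $i$ of type $E$. In that case we activate an idle thread with type $T$ and state $(\{q\},s_0)$, and put it last among the threads of its type.

Let $S'_i$ be the set of states given to thread $i$. Let $R'_i$ be $R_i$ without the pairs $(q,r)$ such that $i$ can continue at $r$ but $r\notin S'_i$. If $S'_i\ne\varnothing$, thread $i$ stays in the list and moves to $(S'_i,s_i\cdot R'_i)$. Otherwise it becomes idle. The kept threads are the target and those that stay in the list.

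\emph{Condition} (T1). If the list is empty, the right-hand side of the target is $0$. Otherwise suppose that $v[e]=0$ for all edges $e$ leaving the vertex. Let $x^i$ be the argument of $\gamma_{S_i}$ in the equation~\eqref{eq:D} of thread $i$, evaluated at $v^i$. Let $z$ be the argument of $\gamma_S$ in the equation for $(S,s)$ in the system $Z$, evaluated at the complement of the target's component $v^*$.

Consider the edge $e$ given by labels $R_i$, with target $d$, and put $a=\bigwedge_ix^i_{R'_i}$. By~\eqref{eq:D}, the element $a$ lies below
\begin{itemize}
\item $v^i(d_i)$, for each thread $i$ that stays in the list;
\item $W(q)\le T(\{q\},s_0)$, for each $q$ given to a newly activated thread;
\item $V(q)$, for each $q\in\ran R\setminus Q_j$.
\end{itemize}
The first two items and $v[e]=0$ give $a\le\neg v^*(\ran R\cap Q_j,s\cdot R)$. With the third we get $a\le z_R$. By (O2), $\bigwedge_i\gamma_{S_i}(x^i)\le\gamma_S(z)$. The right-hand side of the target is $\neg\gamma_S(z)$, so (T1) holds.

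\emph{Condition} (T2). Consider an infinite path and its sequence of relations $R$. If this sequence has no odd trace, the automaton accepts it. Then the target, which runs the dual system, has an odd sequence of states.

Otherwise, let $q_nq_{n+1}\cdots$ be an odd trace. Each $q_l$ lies in $Q_j$ and has an owner, and the label of that owner contains $(q_l,q_{l+1})$. If the owner can continue at $q_{l+1}$, the next owner is the same thread or an earlier one in the list.

From some point on, the owner can always continue. If $j$ is even, this is because an odd trace in $Q_j$ visits $P$ only finitely often. If $j$ is odd, a failure to continue passes the trace to a thread of type $Z$. After that all its owners have type $Z$, and these can always continue.

It follows that the type of the owner is eventually constant. From then on, the number of threads of that type preceding the owner never increases, and it drops whenever the owner changes. So the owner is eventually a fixed thread $i$, which is always kept. A tail of the trace runs through the labels $R'_i$ of this thread. The automaton therefore rejects them, and thread $i$ has an odd sequence of states.

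Lemma~\ref{lem:threads} now gives $\bigwedge_iT_i(S_i,s_i)\wedge\neg Z(S,s)=0$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
Let $\phi$ be consistent in $\Lambda^{+k}$. Take the layered system and the state $q_0$ given by Lemma~\ref{lem:layered}. Let $D=D_{j,V}$, where $j$ exceeds all priorities, so that $V$ plays no role. By Proposition~\ref{prop:simulation},
\[
0\ne\phi\le D(\{q_0\},s_0).
\]

Consider the following game. At a position $(S,s)$ with $S=\varnothing$, Builder wins. Otherwise Builder picks a one-step model of $S$, Refuter picks one of its labels $R$, and play continues at $(\ran R,s\cdot R)$. A player who cannot move loses, and Builder wins an infinite play iff the run of the automaton is accepting. Only the set of labels of a one-step model matters, so this is a finite parity game.

Suppose Refuter has a positional winning strategy from $(\{q_0\},s_0)$. Form the graph of the positions reachable under it, with one edge for each label that the strategy may choose. At each such position $(S,s)$ these labels block $S$. Take a single thread running $D$, always kept. Then (O3) gives (T1), and (T2) holds because the strategy is winning. Lemma~\ref{lem:threads} gives $D(\{q_0\},s_0)=0$, a contradiction. So Builder has a positional winning strategy.

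For each position $\pi=(S,s)$ with $\varnothing\ne S\subseteq Q^\Lambda$ that is reachable under this strategy, let $(M_\pi,w_\pi,\lambda_\pi)$ be the one-step model that it picks. Form the disjoint union of the $M_\pi$, which is based on a $\Lambda$-frame.

We add the new relations. For $v\in M_\pi$ put $(S',s')=(\ran\lambda_\pi(v),s\cdot\lambda_\pi(v))$. For each $q\in S'$ with $f_q=\Diamond_bX_{q'}$, draw a $b$-edge from $v$ to $w_{\pi'}$. Here $\pi'=(\ran N_q,s'\cdot N_q)$, and $N_q$ is computed for $S'$. The result is a model on a $\Lambda^{+k}$-frame.

In the game of (F2), $\exists$ plays as follows. At $(w_\pi,q)$ with $q\in S$, she assigns to $X_r$ the set $\{v\in M_\pi\mid(q,r)\in\lambda_\pi(v)\}$. At $(v,q)$ with $q\in S'$, she assigns to $X_{q'}$ the successor drawn for $q$ if $f_q=\Diamond_bX_{q'}$, and all $b$-successors if $f_q=\Box_bX_{q'}$. These moves are legal, and each reply of $\forall$ is again a position of one of these two kinds.

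The states of an infinite play form a trace through the labels of a play that follows Builder's strategy. Such a trace is not odd. Hence $\exists$ wins from $(w_{(\{q_0\},s_0)},q_0)$, and $\phi$ is satisfied.
\end{proof}

\section{Examples}\label{sec:examples}

We refute LIP by the usual method. Suppose that $\alpha\wedge\beta$ is inconsistent in $\Lambda$, and that $\alpha$ and $\beta$ hold at points of two models on $\Lambda$-frames. If these points are bisimilar with respect to the common variables, then $\alpha\to\neg\beta$ has no interpolant.

For $m,n\ge1$, let $\Lambda_{m,n}$ be the unimodal mu-logic axiomatized by the Sahlqvist formula $\Diamond^mp\to\Diamond^np$. Its frames are those with $R^m\subseteq R^n$.

\begin{theorem}\label{thm:mn}
\begin{enumerate}
\item $\Lambda_{m,n}^+$ is Kripke complete if and only if $n=1$ or $m=n$.
\item If $m<n$, then $\Lambda_{m,n}$ itself is Kripke incomplete.
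\end{enumerate}
\end{theorem}
\begin{proof}
1. The case $m=n$ is Corollary~\ref{cor:wal}. If $n=1$, then $\Diamond\psi$ is provably equivalent to $\mu X.(\Diamond\psi\vee\Diamond^{m-1}X)$. Make this replacement throughout a consistent formula. The result is consistent, so it has a model by Corollary~\ref{cor:wal}. Replacing its relation $R$ by $R'=(R^{m-1})^*R$ gives a model of the original formula with $R'^m\subseteq R'$.

Now let $n\ge2$ and $m\ne n$. Put
\[
\chi(p,q)=\Diamond^m\top\wedge\Box^mq\wedge\Box(p\to\Box^{n-1}\neg q).
\]
The conjunction of $\chi(p,q)$ and $\chi(\neg p,r)$ implies both $\Diamond^m(q\wedge r)$ and $\neg\Diamond^n(q\wedge r)$. So it is inconsistent.

Consider a frame with a root $x$ and a path $x\to u_1\to\dots\to u_h\to z$, where $h=\min(m,n)$ and $z$ is reflexive. If $m>n$, put $v_1=z$ and add the edge $x\to v_1$. If $m<n$, add a path $x\to v_1\to\dots\to v_m\to u_m$ through new points $v_i$, with $v_m$ reflexive. In both cases $R^m\subseteq R^n$. Moreover, $R^m(x)$ and $R^{n-1}(u_1)$ are disjoint: they are $\{z\}$ and $\{u_n\}$ in the first case, and $\{u_m,v_m\}$ and $\{z\}$ in the second.

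Replace each point other than $x$ by two copies, one satisfying $p$ and one satisfying $\neg p$, and lift all edges to all copies. From $x$ keep only the edges to the $p$-copy of $u_1$ and the $\neg p$-copy of $v_1$. Since $n\ge2$, we still have $R^m\subseteq R^n$. If $q$ holds exactly at the copies of points in $R^m(x)$, then $\chi(p,q)$ holds at $x$. Exchanging $p$ and $\neg p$ away from $x$ gives a model of $\chi(\neg p,r)$.

In both models every point has a $p$-successor and a $\neg p$-successor, so the roots are bisimilar with respect to $p$. Thus $\Lambda_{m,n}$ lacks LIP, and Theorem~\ref{thm:nec} applies.

2. By part 1, some formula $\delta$ is valid on all $\Lambda_{m,n}^+$-frames and fails in a mu-algebra $\A$ validating $\Lambda_{m,n}^+$. Write $\Diamond_b$ for the new diamond. Let $J=\mathbb Z_{n+1}\times\{0,1\}$, and define a single operator on $A^J$ by
\[
(\Diamond x)_{c,0}=\Diamond x_{c,0}\vee x_{c,1},\qquad
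(\Diamond x)_{c,1}=x_{c,1}\vee\Diamond_bx_{c+1,0}.
\]
By Lemma~\ref{lem:power} this is a mu-algebra. Each coordinate of $\Diamond^mx$ is a join indexed by paths of length $m$ in $J$. A path meeting a point $(c,1)$ can be lengthened by the loop there. Any other path contributes $\Diamond^mx_{c,0}\le\Diamond^nx_{c,0}$. So the algebra validates $\Lambda_{m,n}$.

Take fresh variables $o$ and $d_c$, for $c\in\mathbb Z_{n+1}$, and call the $d_c$ colours. Let $\zeta$ say that exactly one colour holds, that a step from a $\neg o$-point to an $o$-point raises the colour by one, and that all other steps preserve it. Let $\delta^\circ$ be $\delta$ with $\Diamond\psi$ replaced by $\Diamond(o\wedge\psi)$ and $\Diamond_b\psi$ replaced by $\Diamond(\neg o\wedge\Diamond(o\wedge\psi))$, and dually for boxes. We show that
\begin{equation}\label{eq:unimodal}
o\wedge\Box^*\zeta\to\delta^\circ
\end{equation}
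is valid on all $\Lambda_{m,n}$-frames but is not in $\Lambda_{m,n}$.

Suppose $\zeta$ holds throughout a model with $R^m\subseteq R^n$. A path of length $m$ through $o$-points preserves the colour. A path of length $n$ with the same ends raises the colour a multiple of $n+1$ times. So it never does, and it consists of $o$-points. Hence the $o$-points form a $\Lambda_{m,n}$-frame. On it $\delta^\circ$ expresses $\delta$, with $b$ interpreted by two-step paths through a $\neg o$-point. So~\eqref{eq:unimodal} is valid.

In $A^J$, let $o$ be the indicator of $J_0=\mathbb Z_{n+1}\times\{0\}$, and let $d_c$ be the indicator of $\{c\}\times\{0,1\}$. Then $\zeta=1$. By Lemma~\ref{lem:power}, $\delta^\circ$ is evaluated on $J_0$ as $\delta$ is in $\A$. So~\eqref{eq:unimodal} fails.
\end{proof}

\begin{remark}
The logic $\Lambda_{1,2}$ is Kozen's calculus with the density axiom. This axiom is canonical in both senses of~\cite{CC}. Dense frames admit filtration, so the continuous fragment of the calculus is complete for them~\cite{RV}. Density is a loosely guarded condition, so the full mu-calculus over dense frames is decidable~\cite{GW}. Theorem~\ref{thm:mn} shows that these properties together do not give completeness. In particular, the theorem of~\cite{RV} does not extend to the full language.
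\end{remark}

\begin{example}
The logic $\mu\mathsf{S4.3}$ is Kripke complete~\cite{BBF}, but $(\mu\mathsf{S4.3})^+$ is not. To see this we use the familiar failure of interpolation for linear frames (cf.~\cite{GM}). The formulas
\[
\Diamond(p_1\wedge\neg q)\wedge\Box(p_2\to\Box q),\qquad
\Diamond(p_2\wedge\neg r)\wedge\Box(p_1\to\Box r)
\]
are jointly inconsistent in $\mathsf{S4.3}$. Take a linear preorder consisting of a root, a middle point, and a final cluster of three points. Label the cluster by $\varnothing$, $\{p_1\}$ and $\{p_2\}$, and the root by $\varnothing$. The first formula holds at the root if the middle point is labelled $\{p_1\}$ and is the only $\neg q$-point. The second holds if it is labelled $\{p_2\}$ and is the only $\neg r$-point. Every point sees all three labels, so the roots are bisimilar with respect to $p_1,p_2$.

Thus Kripke completeness of mu-logics is not preserved under fusion, in contrast with basic modal logic~\cite{KW}.
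\end{example}

\begin{example}
Let $L$ be a locally tabular modal logic. Then $(\mu L)^+$ is Kripke complete if and only if $L$ has LIP. Indeed, for modal $\phi$ the iterates $\phi^n(\bot)$ stabilize in $L$. So every formula is equivalent in $\mu L$ to a modal formula with no additional literals. Since $L$ has the finite model property, $\mu L$ is conservative over $L$ and Kripke complete, and it has LIP exactly when $L$ does.

Some locally tabular extensions of $\mathsf{S4}$ have Craig interpolation but not LIP~\cite{GM,Kur}. So LIP cannot be weakened to Craig interpolation in Theorem~\ref{thm:main}.
\end{example}

We note the limits of the criterion. It does not decide whether a given $\Lambda$ with no free action is itself complete. The logics $\mu\mathsf{S4.3}$ and $\Lambda_{1,2}$ show that both outcomes occur when interpolation fails. Our proofs also use Boolean negation, and we leave an intuitionistic version open.

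\appendix
\section{Appendix: Finite powers of mu-algebras}

Let $\A$ be a mu-algebra and let $\varnothing\ne J_0\subseteq J$ be finite sets. Say that $x\in A^J$ \emph{represents} $a\in A$ if $x_j=a$ for all $j\in J_0$. A map $g$ on $A^J$ \emph{represents} a map $f$ on $A$ if $g(x)$ represents $f(a)$ whenever $x$ represents $a$.

\begin{lemma}\label{lem:power}
Equip the Boolean algebra $A^J$ with normal additive operators that are definable in $\A$.
\begin{enumerate}
\item The result is a mu-algebra.
\item Suppose each diamond of $\A$ is represented by a definable map on $A^J$. Let $\phi^\circ$ be $\phi$ with each modality replaced accordingly. If the values of the variables in $A^J$ represent their values in $\A$, then $\phi^\circ$ represents $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By induction on formulas, each coordinate of the value of a formula in $A^J$ is given by a formula over $\A$ in the coordinates of its variables, with the same polarities. The step for binders is Beki\'c's law.

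2. We use induction on $\phi$, and only the step for $\mu$ needs an argument. Let the monotone map $g$ represent $f$. Write $a^0$ and $a^1$ for the tuples equal to $a$ on $J_0$ and equal to $0$, respectively $1$, elsewhere. The tuple $(\mu f)^1$ is a pre-fixed point of $g$, so $\mu g\le(\mu f)^1$. Conversely, let $a=\bigwedge_{j\in J_0}(\mu g)_j$. Then $a^0\le\mu g$, so $g(a^0)\le\mu g$. This gives $f(a)\le a$, and hence $\mu f\le a$. Thus $\mu g$ represents $\mu f$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} B. Afshari and G. E. Leigh, \emph{Lyndon interpolation for modal $\mu$-calculus}, in Language, Logic, and Computation (TbiLLC 2019), Springer, 2022, pp.~197--213.
\bibitem{AKM} S. Ambler, M. Kwiatkowska and N. Measor, \emph{Duality and the completeness of the modal $\mu$-calculus}, Theoret. Comput. Sci., 151 (1995).
\bibitem{AN} A. Arnold and D. Niwi\'nski, \emph{Rudiments of $\mu$-Calculus}, Elsevier, 2001.
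\bibitem{BBF} A. Baltag, N. Bezhanishvili and D. Fern\'andez-Duque, \emph{The topological mu-calculus: completeness and decidability}, in Proc. LICS 2021; arXiv:2105.08231.
\bibitem{vBBH} J. van Benthem, N. Bezhanishvili and I. Hodkinson, \emph{Sahlqvist correspondence for modal mu-calculus}, Studia Logica, 100 (2012).
\bibitem{BT} S. Berardi and M. Tatsuta, \emph{Classical system of Martin-L\"of's inductive definitions is not equivalent to cyclic proofs}, Log. Methods Comput. Sci., 15 (2019); arXiv:1712.09603.
\bibitem{BH} N. Bezhanishvili and I. Hodkinson, \emph{Sahlqvist theorem for modal fixed point logic}, Theoret. Comput. Sci., 424 (2012).
\bibitem{CC} W. Conradie and A. Craig, \emph{Canonicity results for mu-calculi: an algorithmic approach}, arXiv:1408.6367, 2014.
\bibitem{CFPS} W. Conradie, Y. Fomatati, A. Palmigiano and S. Sourabh, \emph{Algorithmic correspondence for intuitionistic modal mu-calculus}, Theoret. Comput. Sci., 564 (2015).
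\bibitem{DH} G. D'Agostino and M. Hollenberg, \emph{Logical questions concerning the $\mu$-calculus: interpolation, Lyndon and \L o\'s--Tarski}, J. Symbolic Logic, 65 (2000).
\bibitem{ESV18} S. Enqvist, F. Seifan and Y. Venema, \emph{Completeness for the modal $\mu$-calculus: separating the combinatorics from the dynamics}, Theoret. Comput. Sci., 727 (2018).
\bibitem{ESV19} S. Enqvist, F. Seifan and Y. Venema, \emph{Completeness for $\mu$-calculi: a coalgebraic approach}, Ann. Pure Appl. Logic, 170 (2019), pp.~578--641.
\bibitem{GM} D. M. Gabbay and L. Maksimova, \emph{Interpolation and Definability: Modal and Intuitionistic Logics}, Oxford University Press, 2005.
\bibitem{GTW} E. Gr\"adel, W. Thomas and T. Wilke, eds., \emph{Automata, Logics, and Infinite Games}, LNCS 2500, Springer, 2002.
\bibitem{GW} E. Gr\"adel and I. Walukiewicz, \emph{Guarded fixed point logic}, in Proc. LICS 1999.
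\bibitem{Harel} D. Harel, \emph{Recurring dominoes: making the highly undecidable highly understandable}, Ann. Discrete Math., 24 (1985).
\bibitem{KSZ} S. Kikot, I. Shapirovsky and E. Zolin, \emph{Completeness of logics with the transitive closure modality and related logics}, arXiv:2011.02205, 2020.
\bibitem{Koz} D. Kozen, \emph{Results on the propositional $\mu$-calculus}, Theoret. Comput. Sci., 27 (1983), pp.~333--354.
\bibitem{KW} M. Kracht and F. Wolter, \emph{Properties of independently axiomatizable bimodal logics}, J. Symbolic Logic, 56 (1991).
\bibitem{Kur} T. Kurahashi, \emph{Lyndon interpolation property for extensions of $\mathbf{S4}$ and intermediate propositional logics}, arXiv:2407.00505, 2024.
\bibitem{RV} J. Rooduijn and Y. Venema, \emph{Filtration and canonical completeness for continuous modal $\mu$-calculi}, arXiv:2109.08321, 2021.
\bibitem{Sahl} H. Sahlqvist, \emph{Completeness and correspondence in the first and second order semantics for modal logic}, in Proc. Third Scandinavian Logic Symposium, North-Holland, 1975.
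\bibitem{San} L. Santocanale, \emph{Completions of $\mu$-algebras}, Ann. Pure Appl. Logic, 154 (2008).
\bibitem{TamH} K. Tamura, \emph{Completeness of Kozen's axiomatisation of the hybrid $\mu$-calculus}, arXiv:2612.32246, 2026.
\bibitem{TamR} K. Tamura, \emph{Tableau consequence under positive contexts: a reconstruction of Walukiewicz's completeness proof}, arXiv:2611.30009, 2026.
\bibitem{Wal} I. Walukiewicz, \emph{Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus}, Inform. and Comput., 157 (2000).
\end{thebibliography}

\end{document}
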